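\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\data}{\operatorname{data}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sharp gap bounds]{Sharp Gap Bounds and Optimal Gradient Integrability for Singular Parabolic Double Phase Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions $u\in L^\infty(0,T;L^s(\Omega))$, $2\le s\le\infty$, of
$$
u_t-\dv(|Du|^{p-2}Du+a|Du|^{q-2}Du)=-\dv(|F|^{p-2}F+a|F|^{q-2}F),
$$
where $1<p\le2$, $p<q$ and $0\le a\in C^{\alpha,\frac\alpha2}(\Omega_T)$. We prove that $L^{1+\varepsilon}$-integrability passes from $|F|^p+a|F|^q$ to $|Du|^p+a|Du|^q$ for small $\varepsilon>0$ if and only if
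$$
q\le p+\alpha\Big(\frac p2-\frac n{n+s}\Big)\qquad\text{or}\qquad q<p+\alpha\Big(\frac p2-\frac ps\Big).
$$
For bounded solutions the threshold is $q\le p+\frac{\alpha p}{2}$. Above the threshold part of the integrability is lost, and we compute the optimal exponent under a side condition which is void for $s>\max\{2,\frac n2\}$.
\end{abstract}
\maketitle

\section{\bf Introduction}\label{section 1}
This paper is concerned with the gradient integrability of weak solutions to singular parabolic double phase equations modeled on
\begin{equation}\label{model}
u_t-\dv(|Du|^{p-2}Du+a|Du|^{q-2}Du)=-\dv(|F|^{p-2}F+a|F|^{q-2}F)
\end{equation}
in $\Omega_T=\Omega\times(0,T)$. Throughout, $\Omega\subset\mr^n$ is bounded and open, $n\ge2$, $1<p\le2$, $p<q$ and $0<\alpha\le1$. The coefficient $a\ge0$ is bounded and satisfies
$$
|a(x_1,t_1)-a(x_2,t_2)|\le[a]_\alpha\max\{|x_1-x_2|^\alpha,|t_1-t_2|^{\frac\alpha2}\}.
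$$
We write $H(z,\varkappa)=\varkappa^p+a(z)\varkappa^q$ for $z=(x,t)$ and $\varkappa\ge0$.

The stationary problem goes back to Zhikov \cite{Zh}. Its regularity theory requires a bound on the gap $q-p$, which can be relaxed when more is known about $u$. Colombo-Mingione \cite{CM1,CM2} treated general and bounded minimizers, and Ok \cite{Ok} treated intermediate integrability assumptions.

For the degenerate parabolic problem ($p\ge2$), Kim-Kinnunen-Moring \cite{KKM} proved gradient higher integrability when $q\le p+\frac{2\alpha}{n+2}$. Kim-Oh \cite{KO1} reached $q\le p+\frac{s\alpha}{n+s}$ for solutions in $C(0,T;L^s(\Omega))$ and $q\le p+\alpha$ for bounded solutions. See also \cite{CGK} for bounded solutions and \cite{Oh1,SS} for H\"older continuous ones. In the singular range $\frac{2n}{n+2}<p\le2$, Kim-S\"arki\"o \cite{KS} obtained the bound $q\le p+\alpha(\frac p2-\frac n{n+2})$, which H\"ast\"o-Ok \cite{HO} extended to generalized Orlicz growth. The closest work to ours is that of Kim-Oh \cite[Theorems 1.2 and 1.3]{KO2}. They proved the estimate \eqref{estimate} below for $u\in C(0,T;L^s(\Omega))$, assuming
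\begin{equation}\label{KO}
p>\frac{2n}{n+2},\qquad q\le p+\frac{\alpha s\,(p(n+2)-2n)}{4(n+s)},\qquad H(\cdot,|F|)\in L^{\frac{s(n+2)}{2(n+s)}}(\Omega_T),
\end{equation}
and for bounded $u$ under the limiting conditions as $s\to\infty$. As pointed out in \cite{Oh2}, the sharpness of the parabolic gap bounds has been an open question. Here we find the exact bound in the singular case, for every $s\in[2,\infty]$ and with no additional assumption on $F$.

We consider the equation
\begin{equation}\label{main}
u_t-\dv\mathcal A(z,Du)=-\dv\mathcal B(z,F)\qquad\text{in }\Omega_T.
\end{equation}
Here $H(\cdot,|F|)\in L^1(\Omega_T)$, and the Carath\'eodory fields $\mathcal A,\mathcal B:\Omega_T\times\mr^n\to\mr^n$ satisfy, for some $0<\nu\le L$,
$$
\mathcal A(z,\xi)\cdot\xi\ge\nu H(z,|\xi|),\qquad
\max\{|\mathcal A(z,\xi)|,|\mathcal B(z,\xi)|\}\le L(|\xi|^{p-1}+a(z)|\xi|^{q-1}).
$$

\begin{definition}
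A weak solution to \eqref{main} is a function $u\in C(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}(\Omega))$ with $H(\cdot,|Du|)\in L^1(\Omega_T)$ which satisfies \eqref{main} in the sense of distributions.
\end{definition}

We fix $s\in[2,\infty]$, assume that $u\in L^\infty(0,T;L^s(\Omega))$, and put
$$
\data=(n,p,q,s,\alpha,\nu,L,[a]_\alpha,\|u\|_{L^\infty(0,T;L^s(\Omega))}).
$$
For $s=\infty$ the quotients $\frac n{n+s}$ and $\frac ps$ are read as $0$. Our gap bound is
\begin{equation}\label{gap}
q\le p+\alpha\Big(\frac p2-\frac n{n+s}\Big)\qquad\text{or}\qquad q<p+\alpha\Big(\frac p2-\frac ps\Big).
\end{equation}

\begin{theorem}\label{thm gap}
{\rm(i)} If \eqref{gap} holds, there is $\varepsilon_0=\varepsilon_0(\data)>0$ such that every weak solution $u\in L^\infty(0,T;L^s(\Omega))$ to \eqref{main} satisfies, for $0<\varepsilon<\varepsilon_0$,
\begin{equation}\label{implication}
H(\cdot,|F|)\in L^{1+\varepsilon}(\Omega_T)\quad\Longrightarrow\quad H(\cdot,|Du|)\in L^{1+\varepsilon}_{\loc}(\Omega_T).
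\end{equation}

{\rm(ii)} If \eqref{gap} fails, then for every sufficiently small $\varepsilon>0$ there is a weak solution to \eqref{model} in $B_1\times(0,2)$ which violates \eqref{implication}. Its coefficient depends on $t$ only, $\|a\|_{L^\infty}+[a]_\alpha+\|u\|_{L^\infty(0,2;L^s(B_1))}$ is bounded by an absolute constant, and $u\in C([0,2];L^s(B_1))$ if $s<\infty$.
\end{theorem}

Under the first alternative in \eqref{gap}, the estimate of \cite{KO2} remains valid in the same form.

\begin{theorem}\label{thm estimate}
Let $p>\frac{2n}{n+2}$ and $q\le p+\alpha(\frac p2-\frac n{n+s})$, and put $\mathfrak d=\frac{2q}{p(n+2)-2n}$. Let $u\in L^\infty(0,T;L^s(\Omega))$ be a weak solution to \eqref{main}. There are $\varepsilon_0=\varepsilon_0(\data)>0$ and $c=c(\data,\|a\|_{L^\infty})$ such that
\begin{equation}\label{estimate}
\begin{aligned}
\fint_{Q_r}H(z,|Du|)^{1+\varepsilon}\,dz&\le c\Big(\fint_{Q_{2r}}H(z,|Du|)\,dz\Big)^{1+\mathfrak d\varepsilon}\\
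&\quad+c\Big(\fint_{Q_{2r}}[H(z,|F|)+1]^{1+\varepsilon}\,dz\Big)^{\mathfrak d}
\end{aligned}
\end{equation}
whenever $Q_{2r}=Q_{2r}(z_0)\subset\Omega_T$ and $0<\varepsilon<\varepsilon_0$.
\end{theorem}

Next we measure the loss that occurs beyond \eqref{gap}. For $0<\delta\le\frac np$, set
$$
\bar s=\max\Big\{s,\frac{p(n+s)}n\Big\},\qquad
\sigma=\min\Big\{\frac n{n+s},\ \frac{p(1+\delta)}s,\ \frac{n-p\delta}{n+2},\ \frac p2\Big\}
$$
and
$$
\kappa=\begin{cases}
1&\text{if }q-p\le\alpha(\frac p2-\sigma),\\[1mm]
\dfrac{(2+\alpha)p}{2(q+\alpha\sigma)}&\text{if }\alpha(\frac p2-\sigma)<q-p\le\alpha(1-\sigma),\\[3mm]
\dfrac{(2+\alpha)p}{2(p+\alpha)}\cdot\dfrac{p+\alpha-q}{\alpha\sigma}&\text{if }\alpha(1-\sigma)<q-p<\alpha,\\[3mm]
0&\text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{thm exponent}
{\rm(i)} Assume that $s=\infty$, or that
\begin{equation}\label{side}
\bar s>2\qquad\text{and}\qquad q<\bar s+\frac{\alpha s}n.
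\end{equation}
There is $\delta_0=\delta_0(\data)>0$ such that every weak solution $u\in L^\infty(0,T;L^s(\Omega))$ to \eqref{main} satisfies, for $0<\delta<\delta_0$,
$$
H(\cdot,|F|)\in L^{1+\delta}(\Omega_T)\quad\Longrightarrow\quad H(\cdot,|Du|)\in L^{1+\kappa\delta}_{\loc}(\Omega_T).
$$

{\rm(ii)} For every $q>p$ and $0<\delta\le\frac np$ there is a weak solution to \eqref{model} in $B_1\times(0,2)$ with $H(\cdot,|F|)\in L^{1+\delta}$ and $H(\cdot,|Du|)\notin L^{1+\varepsilon}_{\loc}$ for all $\varepsilon>\kappa\delta$. The bounds on $a$ and $u$ and the time continuity of $u$ are as in Theorem \ref{thm gap}{\rm(ii)}.
\end{theorem}

\begin{remark}
The first bound in \eqref{gap} exceeds the one in \eqref{KO} by $\frac{\alpha n(2-p)(s-2)}{4(n+s)}$, and by $\frac{\alpha n(2-p)}4$ if $s=\infty$. The second bound is larger still when $s(n-p)>np$, even for $p=2$. For $s>2$ it admits every $p>1$. For $s=2$, Theorem \ref{thm gap} shows that the bound of \cite{KS} is optimal. For the subcritical $p$-Laplace system with a more integrable source term, see \cite{BDGL}.
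\end{remark}

\begin{remark}
For bounded solutions and $q\le p+\alpha$, the optimal exponent is $1+\delta\min\{1,\frac{(2+\alpha)p}{2q}\}$. The condition $\bar s>2$ excludes only the case $s=2$, $p\le\frac{2n}{n+2}$. The second condition in \eqref{side} follows from $q<p+\alpha$ when $n\le2s$. If $q<p+\alpha$ and \eqref{side} fails, we only obtain the upper bound of Theorem \ref{thm exponent}{\rm(ii)}, and we leave the optimal exponent open. Theorem \ref{thm gap} has no such restriction.
\end{remark}

In Section \ref{section 3} we introduce one family of intrinsic cylinders for both phases, as in \cite{HO}. In our cylinders time is measured by integrating the energy density, and the oscillation is capped. On them we prove an estimate of div-curl type by the Lipschitz truncation method of Acerbi-Fusco \cite{AF}, Lewis \cite{Le} and Kinnunen-Lewis \cite{KL2}; see also \cite{DSSV,KKS}. This estimate needs no Sobolev embedding, which is why all $p>1$ are allowed. Section \ref{section 4} contains the reverse H\"older inequalities. The proof of Theorem \ref{thm estimate} follows the stopping time scheme of \cite{KL1,KKM,KS,KO2}. The new point there is that stopping cylinders beyond the cap are controlled by $F$, so they need not be excluded. In Section \ref{section 5} we construct the building block of the counterexamples. Its alternation of directions and frequencies is reminiscent of Pli\'s's example \cite{Pl}. The theorems are proved in Section \ref{section 6}.

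\section{\bf Preliminaries}\label{section 2}
We write $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$, and $\fint$ denotes an integral average. The letter $c$ stands for a positive constant which may change from line to line, and $A\approx B$ means $c^{-1}A\le B\le cA$. We extend $a$ to $\mr^{n+1}$, keeping its sign, its supremum and its H\"older constant. In Sections \ref{section 2}--\ref{section 4} we assume $q\le p+\alpha$, so that $q\le3$.

We omit $z$ from $H(z,\varkappa)$ when no confusion can arise, and set
$$
h(\varkappa)=\varkappa^{p-1}+a\varkappa^{q-1},\qquad g=|Du|+|F|,\qquad J=\mathcal A(z,Du)-\mathcal B(z,F).
$$
By distinguishing whether or not $\xi\le\eta\varkappa$, we get
\begin{equation}\label{young}
h(\varkappa)\xi\le\eta H(\varkappa)+\eta^{1-q}H(\xi)\qquad(\varkappa,\xi\ge0,\ 0<\eta\le1).
\end{equation}
Consequently,
\begin{equation}\label{structure}
u_t=\dv J,\qquad|J|\le c\,h(g),\qquad J\cdot Du\ge c^{-1}H(g)-cH(|F|).
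\end{equation}
We shall use the embedding \cite[Chapter I, Proposition 3.1]{DB}: if $\varsigma\ge1$ and $v$ is compactly supported in space, then
\begin{equation}\label{embedding}
\iint|v|^{\frac{p(n+\varsigma)}n}\,dz\le c\iint|Dv|^p\,dz\,\Big(\sup_t\int|v|^\varsigma\,dx\Big)^{\frac pn}.
\end{equation}
In particular, $u\in L^{\bar s}_{\loc}(\Omega_T)$.

For $0<\varrho\le1$, let $f_\varrho$ be the standard mollification of $f$ in $x$, and let $[f]_\varrho(x,t)$ be the mean of $f(\cdot,t)$ over $B_{2\varrho}(x)$. If $\phi\ge0$ and $0\le\xi\le c\min\{\varrho^{-1},[\phi]_\varrho(x,t)\}$, then
\begin{equation}\label{mollify}
\sup_{y\in B_{2\varrho}(x)}H((y,t),\xi)\le c\inf_{y\in B_{2\varrho}(x)}H((y,t),\xi)\le c\,[H(\phi)]_\varrho(x,t).
\end{equation}
The first inequality holds because $\varrho^\alpha\xi^{q-p}\le c$, and the second is Jensen's inequality. If $H(\phi)\in L^1$, the right-hand side converges in $L^1$ as $\varrho\to0$ and is therefore uniformly integrable. The test function in the next proof is taken from \cite{BGS}.

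\begin{lemma}\label{lem chain}
Let $u$ be a weak solution, and let $S\in C^2(\mr)$ have bounded $S'$ and $S''$. Then, in the sense of distributions,
$$
\partial_tS(u)=\dv(S'(u)J)-S''(u)J\cdot Du.
$$
\end{lemma}
\begin{proof}
Let $\varphi\in C_0^\infty(\Omega_T)$ and $\xi_\varrho=D(\varphi S'(u_\varrho))_\varrho$. Since $\partial_tu_\varrho=\dv J_\varrho\in L^1_{\loc}$, we have $\iint S(u_\varrho)\varphi_t\,dz=\iint J\cdot\xi_\varrho\,dz$. Moreover, $\xi_\varrho\to D(\varphi S'(u))$ in measure, and $|\xi_\varrho|\le c\min\{\varrho^{-1},[1+|Du|]_\varrho\}$. By \eqref{young} and \eqref{mollify}, the functions $J\cdot\xi_\varrho$ are uniformly integrable, so we may let $\varrho\to0$.
\end{proof}

\begin{lemma}\label{lem cacc}
Let $u\in L^q_{\loc}(\Omega_T)$ be a weak solution, let $k\in\mr$ and $0<t_1<t_2<T$, and let $0\le\zeta\le1$ be smooth and compactly supported in $x$. Then
\begin{multline*}
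\Big[\int\zeta^3(u-k)^2\,dx\Big]_{t_1}^{t_2}+c^{-1}\int_{t_1}^{t_2}\!\!\int\zeta^3H(g)\,dz\\
\le c\int_{t_1}^{t_2}\!\!\int\big[H(|D\zeta||u-k|)+|\zeta_t|(u-k)^2+\zeta^3H(|F|)\big]\,dz,
\end{multline*}
where $c=c(p,q,\nu,L)$.
\end{lemma}
\begin{proof}
Since $|J||u|\in L^1_{\loc}$, Lemma \ref{lem chain} extends to $S(y)=(y-k)^2$ by truncating $S''$. Test with $\zeta^3$, and use \eqref{structure} and \eqref{young} with $\eta$ a small multiple of $\zeta$. This is possible because $\zeta^{3-q}\le1$.
\end{proof}

We also need the iteration lemma \cite[Lemma 6.1]{Gi}. It states that a bounded function $I\ge0$ with $I(r_1)\le\frac12I(r_2)+A(r_2-r_1)^{-b}+B$ for all $r\le r_1<r_2\le2r$ satisfies $I(r)\le c(b)(Ar^{-b}+B)$. The following consequence is the usual last step of Gehring's argument.

\begin{lemma}\label{lem fubini}
Let $0<\gamma\le1\le c_0$ and $b>0$. Let $\mathcal H,\mathcal H_i\in L^1(Q_{2r})$ and $\mathcal K,\mathcal K_i$ $(i=1,2)$ be non-negative measurable functions. Suppose that
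\begin{multline*}
\iint_{Q_{r_1}\cap\{\mathcal K>c_0\Lambda\}}\mathcal H\,dz\le c_0\iint_{Q_{r_2}\cap\{c_0\mathcal K>\Lambda\}}\mathcal H\Big(\frac\Lambda{\mathcal K}\Big)^\gamma dz\\
+c_0\sum_i\iint_{Q_{2r}\cap\{(\frac r{r_2-r_1})^b\mathcal K_i>\Lambda\}}\mathcal H_i\,dz
\end{multline*}
for all $\Lambda>0$ and $r\le r_1<r_2\le2r$. Then, for $0<\varepsilon\le\gamma/(2c_0^4)$,
$$
\iint_{Q_r}\mathcal H\mathcal K^\varepsilon\,dz\le c(c_0,b)\sum_i\iint_{Q_{2r}}\mathcal H_i\mathcal K_i^\varepsilon\,dz.
$$
\end{lemma}
\begin{proof}
Put $I(\rho)=\iint_{Q_\rho}\mathcal H\min\{\mathcal K,N\}^\varepsilon dz$. Multiplying by $\varepsilon\Lambda^{\varepsilon-1}$ and integrating over $(0,N)$ gives
$$
I(r_1)\le\frac{c_0^4\varepsilon}\gamma I(r_2)+c_0^2\Big(\frac r{r_2-r_1}\Big)^b\sum_i\iint_{Q_{2r}}\mathcal H_i\mathcal K_i^\varepsilon\,dz.
$$
Apply the iteration lemma and let $N\to\infty$.
\end{proof}

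From now on, $\gamma=\frac{p-1}q\in(0,\frac12)$.

\section{\bf Stopping time argument}\label{section 3}
Let $\theta\in[0,1]$ and $P\in[p,q]$ satisfy
\begin{equation}\label{parameters}
q-p\le\alpha(1-\theta)\qquad\text{and}\qquad q-P\le\alpha\Big(\frac P2-\theta\Big),
\end{equation}
and put $K(z,\varkappa)=\varkappa^P+a(z)\varkappa^q$. We fix
$$
M_0\ge1,\qquad\ell\ge1,\qquad\Lambda=\ell^P,\qquad0<M\le M_0\ell^\theta.
$$
Unless stated otherwise, the constants in this section depend only on $n,p,q,\alpha,[a]_\alpha$ and $M_0$. Define
$$
\lambda(z)=\Big(\frac\Lambda{a(z)+\ell^{P-q}}\Big)^{\frac1q},\qquad\omega(z)=(a(z)+\ell^{p-q})\lambda(z)^q,\qquad d\mu=\omega\,dz.
$$
It follows directly that
\begin{equation}\label{basic}
\lambda\le\ell,\qquad\ell^p\le\omega\le\Lambda,\qquad\omega\le H(\lambda)\le2\omega,\qquad\Lambda\le K(\lambda)\le2\Lambda.
\end{equation}
The intrinsic cylinder with center $z_0=(x_0,t_0)$ and size $m>0$ is
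$$
U_m(z_0)=B_{m/\lambda(z_0)}(x_0)\times I_m(z_0),\qquad I_m(z_0)=\Big\{t:\Big|\int_{t_0}^t\omega(x_0,\tau)\,d\tau\Big|<m^2\Big\}.
$$

\begin{lemma}\label{lem geometry}
There is $C_0\ge1$ such that the following holds with $C_1=1+2C_0^2$.

{\rm(i)} If $(x,t)\in U_M(z_0)$, then $\lambda(x,t)/\lambda(z_0)$ and $\omega(x,t)/\omega(x_0,t)$ lie in $[C_0^{-1},C_0]$. In particular, $\mu(U_m(z_0))\approx m^{n+2}\lambda(z_0)^{-n}$ for $m\le M$.

{\rm(ii)} If $m\le M/C_1$ and $U_m(z)\cap U_m(z')\ne\emptyset$, then $U_m(z')\subset U_{C_1m}(z)$.
\end{lemma}
\begin{proof}
(i) Put $A(t)=a(x_0,t)+\ell^{P-q}$, and suppose that $A(t_1)>4A(t_2)$ for some $t_1,t_2\in I_M(z_0)$. Between $t_1$ and $t_2$ there is an interval of length at least $(A(t_1)/(2[a]_\alpha))^{2/\alpha}$ on which $A\ge A(t_1)/2\ge2\ell^{P-q}$. On this interval $\omega(x_0,\cdot)\ge\Lambda/2$. Since the integral of $\omega(x_0,\cdot)$ over $I_M(z_0)$ is $2M^2$, we obtain from \eqref{parameters} that
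$$
A(t_1)\le c\Big(\frac{M^2}\Lambda\Big)^{\frac\alpha2}\le c\,\ell^{\alpha(\theta-\frac P2)}\le c\,\ell^{P-q}\le cA(t_2).
$$
Hence $\lambda(x_0,t)\approx\lambda(z_0)$ for $t\in I_M(z_0)$.

Next, put $y=1+\ell^{q-p}a$, so that $(\ell/\lambda)^q\le y$. For $(x,t)\in U_M(z_0)$ we have $|x-x_0|\le cM/\lambda(x_0,t)$, and thus
$$
|y(x,t)-y(x_0,t)|\le c\,\ell^{q-p}\Big(\frac M\ell\Big)^\alpha y(x_0,t)^{\frac\alpha q}\le c\,y(x_0,t)^{\frac\alpha q}.
$$
Since $y\ge1$ and $\alpha<q$, this gives $y(x,t)\approx y(x_0,t)$. So $a+\ell^{p-q}$, and therefore also $a+\ell^{P-q}$, takes comparable values at these two points. This proves (i).

(ii) Write $z=(x,t)$ and $z'=(x',t')$. By (i), $C_0^{-2}\le\lambda(z)/\lambda(z')\le C_0^2$. This gives the spatial inclusion, and also $|x-x'|<M/\lambda(z')$. Hence $\omega(x,\tau)\le C_0\omega(x',\tau)$ for $\tau\in I_m(z')$. As the two time intervals meet, $|\int_t^{t''}\omega(x,\tau)\,d\tau|<(1+2C_0)m^2$ for every $t''\in I_m(z')$.
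\end{proof}

Lemma \ref{lem geometry} has two standard consequences. The first is the Vitali property: any family of cylinders of size at most $M/(2C_1)$ has a countable disjoint subfamily whose $2C_1$-fold enlargements cover it. The second follows by comparing measures. Suppose that cylinders $U_{m_j}(z_j)$ have comparable sizes $m_j\le M/C_1$, and that they become disjoint when the sizes are divided by a fixed constant. Then each of them meets only a bounded number of the others.

The next lemma is the main tool. We fix a continuous function $\chi:\mr\to[0,1]$ with $\chi=0$ on $(-\infty,2]$ and $\chi=1$ on $[3,\infty)$.

\begin{lemma}\label{lem divcurl}
Let $v,V,f\in L^1(\mr^{n+1})$ be compactly supported and satisfy $v_t=\dv V+f$. Assume that $|v|\le M$, and that $|Dv|\le\phi$ and $|V|\le h(\phi)$ for some $\phi$ with $H(\phi)\in L^1$. Put
$$
G=\frac{|Dv|}\lambda+\frac{\lambda|V|}\omega+\frac{M|f|}\omega.
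$$
Then
\begin{equation}\label{divcurl}
\Big|\iint\chi(G)\,V\cdot Dv\,dz\Big|\le c\iint(G-1)_+\,d\mu.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1: Reduction to smooth functions.} Mollify $v,V,f$ first in $x$, at scale $\varrho$, and then in $t$. The equation and the bound $|v|\le M$ are preserved, and the corresponding functions $G$ converge in $L^1$. For fixed $\varrho$ the function $Dv_\varrho$ is bounded, so the mollification in time can be removed in \eqref{divcurl}. Moreover, $|Dv_\varrho|\le c\min\{M\varrho^{-1},[\phi]_\varrho\}$. By \eqref{young} and \eqref{mollify}, $|V_\varrho||Dv_\varrho|$ is bounded by a fixed multiple of $[H(\phi)]_\varrho$, so we can also let $\varrho\to0$. We may thus assume that $v,V,f$ are smooth.

\textbf{Step 2: A Poincar\'e inequality.} Let $U=U_m(z_0)=B\times I$ with $m\le M$, and let $v_U$ be the $\mu$-average of $v$ over $U$. We claim that
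\begin{equation}\label{poincare}
\fint_U|v-v_U|\,d\mu\le cm\fint_UG\,d\mu.
\end{equation}
Let $\bar v(t)$ be the average of $v(\cdot,t)$ against a standard bump function in $B$. The Poincar\'e inequality and the equation give
$$
\int_B|v-\bar v(t)|\,dx\le\frac{cm}{\lambda(z_0)}\int_B|Dv|\,dx,\qquad
\operatorname*{osc}_I\bar v\le\frac c{|B|}\iint_U\Big(\frac{\lambda(z_0)}m|V|+|f|\Big)dz.
$$
Multiply the first inequality by $\omega(x_0,t)$ and integrate over $I$. Then \eqref{poincare} follows from Lemma \ref{lem geometry}(i) and $\mu(U)\approx m^2|B|$.

\textbf{Step 3: A Whitney covering.} Put $M_1=M/(2C_1)$. Let $E$ be the union of all cylinders $U$ of size at most $M_1$ with $\fint_UG\,d\mu>2$. This set is open and contains $\{G>2\}$. Each such cylinder satisfies $\mu(U)\le\iint_U(G-1)_+\,d\mu$, so the Vitali property gives
\begin{equation}\label{weak}
\mu(E)\le c\iint(G-1)_+\,d\mu.
\end{equation}
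For $z\in E$, let $\rho(z)=\sup\{m\le M_1:U_m(z)\subset E\}$. Apply the Vitali property to the cylinders $U_{\rho(z)/(4C_1^2)}(z)$. We obtain centers $z_j=(x_j,t_j)$ such that the cylinders $U_{m_j/2}(z_j)$ cover $E$, where $m_j=\rho(z_j)/C_1$. Set
$$
U_j=U_{m_j}(z_j)\subset E,\qquad U_j^*=U_{C_1^2m_j}(z_j),\qquad c_j=v_{U_j}.
$$
If $U_i$ meets $U_j$ and $m_j\ge m_i$, Lemma \ref{lem geometry}(ii) gives $U_{m_j}(z_i)\subset U_{\rho(z_j)}(z_j)\subset E$, so $m_j\le\rho(z_i)=C_1m_i$. Hence each $U_i$ meets a bounded number of the $U_j$, and these have comparable sizes and lie in $U_i^*$.

If $C_1^2m_i\le M_1$, then $U_i^*\not\subset E$, so the average of $G$ over $U_i^*$ is at most $2$. Otherwise $|v|\le M\le cm_i$. In both cases, using \eqref{poincare} in the first, we get $\fint_{U_i^*}|v-v_{U_i^*}|\,d\mu\le cm_i$. Therefore
\begin{equation}\label{means}
\fint_{U_i}|v-c_i|\,d\mu\le cm_i,\qquad|c_i-c_j|\le cm_i\quad\text{if }U_i\cap U_j\ne\emptyset.
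\end{equation}
Choose a non-negative $\psi\in C_0^\infty(-1,1)$ with $\psi=1$ on $[-\frac12,\frac12]$, and put
$$
\psi_j(x,t)=\psi\Big(\frac{\lambda(z_j)|x-x_j|}{m_j}\Big)\psi\Big(\frac1{m_j^2}\int_{t_j}^t\omega(x_j,\tau)\,d\tau\Big),\qquad\varphi_j=\frac{\psi_j}{\sum_i\psi_i}.
$$
The functions $\varphi_j\in C_0^1(U_j)$ form a partition of unity on $E$, with $|D\varphi_j|\le c\lambda/m_j$ and $|\partial_t\varphi_j|\le c\,\omega/m_j^2$.

\textbf{Step 4: Summation.} Multiply the equation by $\varphi_j(v-c_j)$, integrate, and sum over $j$. This gives
$$
\iint_EV\cdot Dv\,dz=\iint_E\sum_j\Big[\frac12\partial_t\varphi_j(v-c_j)^2-(v-c_j)V\cdot D\varphi_j+f\varphi_j(v-c_j)\Big]dz.
$$
The interchange of sum and integral is justified as follows. Since $v$ is Lipschitz, $|v-c_j|/m_j$ is bounded on $U_j$ uniformly in $j$. So the summands are uniformly bounded, their supports have bounded overlap, and $|E|<\infty$.

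Because $\sum_j\partial_t\varphi_j=0$ and $\sum_jD\varphi_j=0$ in $E$, \eqref{means} yields on $U_i$
\begin{align*}
\Big|\sum_j\partial_t\varphi_j(v-c_j)^2\Big|&=\Big|\sum_j\partial_t\varphi_j(c_i-c_j)(2v-c_i-c_j)\Big|\le c\,\omega\Big(1+\frac{|v-c_i|}{m_i}\Big),\\
\Big|\sum_j(v-c_j)D\varphi_j\Big|&=\Big|\sum_j(c_i-c_j)D\varphi_j\Big|\le c\lambda.
\end{align*}
The terms with $f$ sum to at most $2M|f|$. Using \eqref{means} once more, we conclude that
$$
\Big|\iint_EV\cdot Dv\,dz\Big|\le c\iint_E(1+G)\,d\mu.
$$
Finally, $\chi(G)=0$ outside $E$, and $|V||Dv|\le G^2\omega\le9\omega$ wherever $\chi(G)<1$. Thus \eqref{divcurl} follows from \eqref{weak}.
\end{proof}

\section{\bf Reverse H\"older inequalities}\label{section 4}
\subsection{\bf A weighted estimate}
Put $\bar q=\max\{2,q\}$.

\begin{lemma}\label{lem weighted}
Assume \eqref{parameters}, and let $u$ be a weak solution to \eqref{main}. If $\theta=0$, assume also that $u$ is bounded. There is $\varepsilon_1>0$ such that, for $0<\varepsilon\le\varepsilon_1$ and $Q_{2r}\subset\Omega_T$,
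\begin{multline*}
\iint_{Q_r}H(g)K(g)^\varepsilon\,dz\le c\iint_{Q_{2r}}H(|F|)K(|F|)^\varepsilon\,dz\\
+c\iint_{Q_{2r}}H(g)\Big(1+|u|^{\frac P\theta}+\Big|\frac ur\Big|^{\frac{\bar qP}p}\Big)^\varepsilon dz.
\end{multline*}
The term $|u|^{P/\theta}$ is omitted if $\theta=0$. The number $\varepsilon_1$ depends only on $n,p,q,\alpha,\nu,L,[a]_\alpha$, and on $\|u\|_{L^\infty}$ if $\theta=0$. The constant $c$ depends in addition on $\|a\|_{L^\infty}$.
\end{lemma}
\begin{proof}
Let $r\le r_1<r_2\le2r$, $d=r_2-r_1$ and $\Lambda=\ell^P\ge1$. Take $M_0=2$ if $\theta>0$, and $M_0=2+2\|u\|_{L^\infty}$ if $\theta=0$. Set
$$
M=\min\{M_0\ell^\theta,c_1d\,\ell^{p/\bar q}\},\qquad c_1=\tfrac1{16}(1+\|a\|_{L^\infty})^{-\frac1q}.
$$
Then $M/d\le\lambda/16$ and $M^2/d^2\le\omega/256$ everywhere.

Choose $\zeta\in C_0^\infty(Q_{r_2};[0,1])$ with $\zeta=1$ on $Q_{r_1}$, $|D\zeta|\le2/d$ and $|\zeta_t|\le2/d^2$. Choose a smooth $S$ with $S(y)=y$ for $|y|\le M/2$, $|S|\le M$, $|S'|\le1$ and $|S''|\le c/M$. By Lemma \ref{lem chain}, the functions
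$$
v=\zeta S(u),\qquad V=\zeta S'(u)J,\qquad f=\zeta_tS(u)-S'(u)J\cdot D\zeta-\zeta S''(u)J\cdot Du
$$
satisfy the hypotheses of Lemma \ref{lem divcurl}. The function $G$ vanishes outside $Q_{r_2}$, and by \eqref{structure} and \eqref{basic},
$$
G\le\frac14+\frac g\lambda+c\,\frac{h(g)}{h(\lambda)}+c\,\frac{H(g)}\omega\one_{\{|u|>M/2\}}\qquad\text{in }Q_{r_2}.
$$
For a small $c_2>0$, the first three terms add up to at most $1$ when $g\le c_2\lambda$. When $g>c_2\lambda$, we have $\omega g/\lambda+\lambda h(g)\le cH(g)(\lambda/g)^{p-1}$, because $p\le2$. Hence
\begin{equation}\label{Gbound}
(G-1)_+\,\omega\le cH(g)\Big(\frac\lambda g\Big)^{p-1}\one_{\{g>c_2\lambda\}}+cH(g)\one_{\{|u|>M/2\}}.
\end{equation}

We next bound $V\cdot Dv=\zeta^2S'(u)^2J\cdot Du+S(u)V\cdot D\zeta$ from below. Where $\chi(G)\ne0$, both $|S(u)V\cdot D\zeta|\le\lambda|V|$ and $H(|F|)\one_{\{|F|\le\lambda\}}$ are at most $2(G-1)\omega$. So \eqref{structure} and \eqref{divcurl} give
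$$
\iint\chi(G)\zeta^2S'(u)^2H(g)\,dz\le c\iint(G-1)_+\,d\mu+c\iint_{Q_{r_2}\cap\{|F|>\lambda\}}H(|F|)\,dz.
$$
The integrand on the left equals $H(g)$ on $Q_{r_1}\cap\{|u|\le M/2,\ |Du|>3\lambda\}$. If $g>6\lambda$ and $|Du|\le3\lambda$, then $|F|>g/2>\lambda$. Together with \eqref{Gbound}, this shows that
\begin{multline*}
\iint_{Q_{r_1}\cap\{g>6\lambda\}}H(g)\,dz\le c\iint_{Q_{r_2}\cap\{g>c_2\lambda\}}H(g)\Big(\frac\lambda g\Big)^{p-1}dz\\
+c\iint_{Q_{r_2}\cap\{|F|>\lambda\}}H(|F|)\,dz+c\iint_{Q_{r_2}\cap\{|u|>M/2\}}H(g)\,dz.
\end{multline*}

Recall that $K(\lambda)\approx\Lambda$, so $(\lambda/g)^{p-1}\le c(\Lambda/K(g))^\gamma$ for $g>c_2\lambda$. Also, $|u|>M/2$ implies $|u|^{P/\theta}>\Lambda$ or $(2|u|/(c_1d))^{\bar qP/p}>\Lambda$, and only the latter can occur if $\theta=0$. Therefore Lemma \ref{lem fubini} applies with $b=\bar qq/p$ and
\begin{gather*}
\mathcal H=\mathcal H_2=H(g),\qquad\mathcal K=K(g),\qquad\mathcal H_1=H(|F|),\qquad\mathcal K_1=K(|F|),\\
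\mathcal K_2=1+|u|^{P/\theta}+(2|u|/(c_1r))^{\bar qP/p}.
\end{gather*}
Its hypothesis is trivial for $\Lambda<1$, since $\mathcal K_2\ge1$.
\end{proof}

\subsection{\bf The estimate on a single cylinder}\label{subsection 4.2}
Here we work under the assumptions of Theorem \ref{thm estimate} and take
$$
P=p,\qquad\theta=\frac n{n+s},\qquad M_0=1,\qquad M=\ell^\theta,\qquad m_1=\frac M{8C_1}.
$$
Then \eqref{parameters} holds and $\omega\equiv\Lambda$. Since $q<\bar s$, Lemma \ref{lem cacc} is available.

\begin{lemma}\label{lem reverse}
Let $m\le m_1$ and $U_{4m}=U_{4m}(w)\subset\Omega_T$.

{\rm(i)} If $m=m_1$, then for some $c=c(\data)$,
$$
\fint_{U_m}H(g)\,dz\le c\Lambda+c\fint_{U_{2m}}H(|F|)\,dz.
$$

{\rm(ii)} If $\fint_{U_m}H(g)\,dz\ge\Lambda$ and $\fint_{U_{4m}}H(g)\,dz\le C_*\Lambda$, then for some $c=c(\data,C_*)\ge1$ we have $\Lambda|U_{4m}|\le c\iint_{U_{4m}}\mathcal R_\Lambda\,dz$, where
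$$
\mathcal R_\Lambda=\Lambda^\gamma H(g)^{1-\gamma}\one_{\{cH(g)>\Lambda\}}+H(|F|)\one_{\{cH(|F|)>\Lambda\}}.
$$
\end{lemma}
\begin{proof}
We rescale $U_{4m}$ to $Q_4=Q_4(0)$ by $z=w+(my/\lambda(w),m^2\tau/\Lambda)$, and put
$$
v=\frac{u-k}m,\qquad\tilde g=\frac g{\lambda(w)},\qquad\tilde F=\frac F{\lambda(w)},\qquad\tilde J=\frac{\lambda(w)J}\Lambda,
$$
$$
\tilde H(\varkappa)=\frac{H(z,\lambda(w)\varkappa)}\Lambda=\tilde c\varkappa^p+\tilde a\varkappa^q.
$$
In (i) we take $k=0$. In (ii) we choose $k$ so that $\bar v(0)=0$, where $\bar v(\tau)$ is the average of $v(\cdot,\tau)$ against a fixed bump function in $B_1$. Then $v_\tau=\dv\tilde J$, and Lemma \ref{lem cacc} keeps its form. By \eqref{basic} and Lemma \ref{lem geometry}, $\tilde c+\tilde a\approx1$, so that $\varkappa^p\le c(1+\tilde H(\varkappa))$. From $\lambda(w)\le\ell$ and \eqref{parameters} we get
\begin{equation}\label{scaled}
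\operatorname*{osc}_{B_4}\tilde a(\cdot,\tau)\le c\Big(\frac mM\Big)^\alpha,\qquad\|v(\cdot,\tau)\|_{L^s(B_4)}\le c\Big(\frac Mm\Big)^{1+\frac ns}.
\end{equation}

Define $\tilde p$ by $\frac{q-p}s+\frac p{\tilde p}=1$. We have $(q-p)(1+\frac ns)\le\alpha$, and thus $\frac{q-p}s<\frac pn$. So $\tilde p$, like $2$, lies strictly below the Sobolev exponent of $p$. Fix a time and $1\le\rho\le4$, and take all norms over $B_\rho$. H\"older's inequality and \eqref{scaled} give
\begin{equation}\label{slice0}
\int_{B_\rho}\tilde H(|v|)\,dy\le\big(\inf_{B_4}\tilde a\big)\|v\|_q^q+c\|v\|_{\tilde p}^p.
\end{equation}
For $0<\eta<1$ and some $b>0$, the Gagliardo-Nirenberg inequality bounds $\|v\|_{\tilde p}$ and $\|v\|_2$ by $\eta\|Dv\|_p+c\eta^{-b}\|v\|_1$, and $\|v\|_q$ by $\eta\|Dv\|_q+c\eta^{-b}\|v\|_1$. After renaming $\eta$ and $b$, we obtain
\begin{equation}\label{slice}
\int_{B_\rho}\tilde H(|v|)\,dy+\|v\|_2^p\le\eta\int_{B_\rho}(1+\tilde H(\tilde g))\,dy+c\eta^{-b}(\|v\|_1^p+\|v\|_1^q).
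\end{equation}

(i) In this case $\sup_\tau\|v\|_2\le c$ by \eqref{scaled}. Put $I(\rho)=\iint_{Q_\rho}\tilde H(\tilde g)$. For $1\le\rho_1<\rho_2\le2$, Lemma \ref{lem cacc} and \eqref{slice} yield
$$
I(\rho_1)\le\frac c{(\rho_2-\rho_1)^3}\big(\eta I(\rho_2)+\eta^{-b}\big)+c\iint_{Q_2}\tilde H(|\tilde F|).
$$
Take $\eta=(\rho_2-\rho_1)^3/(2c)$ and apply the iteration lemma.

(ii) Now $\iint_{Q_4}\tilde H(\tilde g)\le c$, and the equation gives $\sup|\bar v|\le c\iint_{Q_4}|\tilde J|\le c$. Combining \eqref{slice0} with the Sobolev-Poincar\'e inequality on each time slice, we find
$$
\iint_{Q_4}\tilde H(|v|)+\int_{-16}^{16}\|v(\cdot,\tau)\|_{L^2(B_4)}^p\,d\tau\le c.
$$
Pick $\tau_0\in(-16,-4)$ with $\|v(\cdot,\tau_0)\|_{L^2(B_4)}\le c$. Lemma \ref{lem cacc}, starting at $\tau_0$ with a time-independent cutoff, shows that $\|v(\cdot,\tau)\|_{L^2(B_2)}\le c$ for $|\tau|<4$. Thus, on $B_2$, we have $\|v\|_2^2\le c\|v\|_2^p$ and $\|v\|_1^p+\|v\|_1^q\le c\|v\|_1$. Another application of Lemma \ref{lem cacc} and \eqref{slice} gives
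$$
1\le\fint_{Q_1}\tilde H(\tilde g)\le c\eta+c\eta^{-b}\iint_{Q_2}|v|+c\iint_{Q_2}\tilde H(|\tilde F|).
$$
We fix $\eta$ so that $c\eta\le\frac12$. By the Poincar\'e inequality and the bound for $\bar v$,
$$
\iint_{Q_2}|v|\le c\iint_{Q_4}(\tilde g+|\tilde J|)\le c\iint_{Q_4}\big[\tilde H(\tilde g)^\gamma+\tilde H(\tilde g)^{1-\gamma}\big].
$$
Here the term with $\gamma$ accounts for $\{\tilde g\le1\}$ and the other term for $\{\tilde g>1\}$. The sets where $\tilde H(\tilde g)$ or $\tilde H(|\tilde F|)$ is below a small constant contribute at most $\frac14$ and can be discarded. Since $\gamma<\frac12$, scaling back proves (ii).
\end{proof}

\section{\bf A block for the counterexamples}\label{section 5}
In this section $q>p$ is arbitrary, and $\lambda$ denotes a large number. We work on the torus $\mathbb T=\mr^n/\mathcal L\mathbb Z^n$ with $\mathcal L\ge5$. For a coefficient $b$ we write
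$$
A_b(\xi)=|\xi|^{p-2}\xi+b|\xi|^{q-2}\xi,\qquad H_b(\xi)=|\xi|^p+b|\xi|^q.
$$
If $b$ is continuous and bounded between positive constants, the theory of monotone operators \cite[Chapter 2]{Li} provides a solution in $C(L^2)\cap L^q(W^{1,q})$ of $w_t=\dv A_b(Dw)$ for any initial value in $L^2(\mathbb T)$. This solution satisfies the energy identity and preserves the mean. Testing with monotone Lipschitz functions of $w$ shows that its $L^r$-norms, $1\le r\le\infty$, do not increase.

\begin{lemma}\label{lem block}
Let $\delta,\varepsilon>0$, $X\le Y$ and $\vartheta\ge0$. If $\vartheta>0$, assume that $X>0$ and $(p+\alpha-q)\vartheta<X$. Put
$$
\Gamma=\max\Big\{0,\frac{2(Y+q\vartheta)}{2+\alpha}\Big\},\qquad b_0=\lambda^{-(q-p)\vartheta}.
$$
For all large $\lambda$ and all $\mathcal L\ge5$, there are $b=b_0+b_1$, $\Phi$ and $w\in C([0,3];L^2(\mathbb T))$ such that
$$
w_t-\dv A_b(Dw)=-\dv A_b(\Phi),\qquad w(\cdot,0)=w(\cdot,3)=0.
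$$
The function $b_1\ge0$ vanishes for $t\notin(1,2)$, depends only on $t$ if $\vartheta=0$, and satisfies
\begin{equation}\label{holder b}
|b_1(x,t)-b_1(x',t')|\le\lambda^X|x-x'|^\alpha+2\lambda^Y|t-t'|^{\frac\alpha2}.
\end{equation}
Moreover, with $c$ independent of $\lambda$ and $\mathcal L$,
\begin{gather}
\sup_t(\|w\|_1+\|w\|_\infty)+\iint\big[H_b(Dw)+H_b(\Phi)^{1+\delta}\big]\,dz\le c,\label{upper}\\
\iint H_b(Dw)^{1+\varepsilon}\,dz\ge c^{-1}\lambda^{\Gamma\varepsilon}.\label{lower}
\end{gather}
\end{lemma}
\begin{proof}
The source creates a profile during $[0,1]$ and removes what is left of it during $[2,3]$. In between, the profile is moved to finer scales, and then part of its energy is dissipated by a short pulse of $b$. The map $A_b$ is a homeomorphism of $\mr^n$, and $H_b(\Phi)\le|A_b(\Phi)|^{p'}$ with $p'=\frac p{p-1}$. So it suffices to prescribe and estimate $A_b(\Phi)$. All $o(1)$ terms refer to $\lambda\to\infty$ and are uniform in $\mathcal L$.

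\textbf{Step 1: The interval $[0,1]$.} Fix $\Psi_0\in C_0^\infty(B_1)$ such that $\psi_0=\partial_1\Psi_0$ satisfies $\|\psi_0\|_2=1$. Put
$$
w=t\psi_0,\qquad A_b(\Phi)=A_b(Dw)-(\Psi_0,0,\dots,0).
$$
The equation and \eqref{upper} hold on $[0,1]$. If $\Gamma=0$, this already gives \eqref{lower}, and we take $b_1=0$ and skip Steps 2 and 3.

On $[1,2]$ we take $\Phi=0$ and let $w$ solve the homogeneous equation, with $b_1$ to be chosen. For any choice, the $L^r$-norms of $w$ are at most those of $\psi_0$, and $\int_1^2\!\int H_b(Dw)\,dz\le\frac12$. By H\"older's inequality, for smooth $\varphi=\varphi(x)$ and $1\le t'<t''\le2$,
\begin{equation}\label{persist}
\Big|\int(w(t'')-w(t'))\varphi\,dx\Big|\le\Big(\int_{t'}^{t''}\!\!\int|D\varphi|^p\,dz\Big)^{\frac1p}+\Big(\int_{t'}^{t''}\!\!\int b|D\varphi|^q\,dz\Big)^{\frac1q}.
\end{equation}

\textbf{Step 2: Refining the scale.} Put $T_0=1$ and $\ell_0=1$. If $\vartheta=0$, set $k_0=0$ and go to Step 3. Otherwise let $\vartheta_k=k\vartheta/k_0$. By the assumption on $\vartheta$, we can fix a large integer $k_0$ and a small $\iota>0$ such that
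$$
X+q\vartheta_{k-1}-(p+\alpha)\vartheta_k>2\iota\qquad(1\le k\le k_0).
$$
Define
$$
\ell_k=\lambda^{-\vartheta_k},\qquad\beta_k=\lambda^{X-\iota}\ell_k^\alpha,\qquad t_k=\lambda^{-\iota}\ell_k^p,\qquad r_k=\lambda^{-2\iota}\ell_k^2.
$$
Since $p\le2$, we have
\begin{equation}\label{scales}
t_k\ell_k^{-p}=o(1),\qquad\frac{r_k}{t_k}=o(1),\qquad\frac{\ell_{k-1}^q}{\beta_kt_k}=o(1),\qquad b_0\ell_k^{-q}\le\ell_k^{-p}.
\end{equation}
We construct inductively times $T_k=1+o(1)$, the coefficient $b_1$ up to time $T_k$ with $b_1(\cdot,T_k)=0$, indices $i_k\in\{1,2\}$, and functions $\Psi_k\in C_0^\infty(B_1)$ such that
\begin{equation}\label{induction}
|D^j\Psi_k|\le c_j\ell_k^{-j}\quad(j\ge0),\qquad\int w(T_k)\psi_k\,dx\ge1-o(1),\qquad\psi_k=\ell_k\partial_{i_k}\Psi_k.
\end{equation}
This holds for $k=0$ with $i_0=1$.

Fix smooth $1$-periodic functions $\chi_0,\chi_1\ge0$ of mean one with disjoint supports. Fix smooth $1$-periodic functions $\chi_*$ and $\Xi$ such that $0\le\chi_*\le1$, $\chi_*=j$ on $\operatorname{supp}\chi_j$ for $j=0,1$, and $\Xi'=\chi_0-\chi_1$. Fix also $\zeta\in C_0^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$.

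Assume \eqref{induction} for $k-1$. Let $i_k=3-i_{k-1}$ and $y=y_0+x_{i_k}/\ell_k$. By averaging over $y_0\in[0,1]$, we can choose $y_0$ so that
$$
\int w(T_{k-1})\psi_{k-1}\chi_0(y)\,dx\ge1-o(1).
$$
Set $b_1=\beta_k\zeta(x)\chi_*(y)\pi(t)$, where $\pi$ rises linearly from $0$ to $1$ on $[T_{k-1},T_{k-1}+r_k]$ and then equals $1$ for a time $t_k$. By the energy bound, this last interval contains a time $T'$ with
$$
\int H_b(Dw(T'))\,dx\le\frac1{t_k}.
$$
We keep $b_1$ and $w$ only up to $T'$. We put $T_k=T'+r_k$, let $\pi$ decrease linearly to $0$ on $[T',T_k]$, and continue the solution accordingly. Three estimates now follow from \eqref{scales}.

First, $b=b_0$ on the support of $\chi_0(y)$, and $|D(\psi_{k-1}\chi_0(y))|\le c/\ell_k$. So \eqref{persist} gives
$$
\int w(T')\psi_{k-1}\chi_0(y)\,dx\ge1-o(1).
$$
Second, $y$ does not depend on $x_{i_{k-1}}$, and $b(\cdot,T')\ge\beta_k$ on the support of $\Psi_{k-1}\chi_1(y)$. Integrating by parts, we get
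$$
\Big|\int w(T')\psi_{k-1}\chi_1(y)\,dx\Big|\le\ell_{k-1}\int|Dw(T')||\Psi_{k-1}|\chi_1(y)\,dx\le\frac{c\,\ell_{k-1}}{(\beta_kt_k)^{1/q}}=o(1).
$$
Third, we test the equation on $[T',T_k]$ with $w-w(T')$. Since $A_b(\xi)\cdot\xi'\le H_b(\xi)+H_b(\xi')$ and $b$ is non-increasing in $t$ there,
$$
\frac12\|w(T_k)-w(T')\|_2^2\le\int_{T'}^{T_k}\!\!\int H_b(Dw(T'))\,dz\le\frac{r_k}{t_k}=o(1).
$$
Together these give $\int w(T_k)\psi_{k-1}\Xi'(y)\,dx\ge1-o(1)$. Put $\Psi_k=\psi_{k-1}\Xi(y)$. Then $\psi_k=\psi_{k-1}\Xi'(y)+O(\ell_k/\ell_{k-1})$, which proves \eqref{induction}.

The pulse just added has spatial $\alpha$-H\"older constant at most $c\beta_k\ell_k^{-\alpha}\le\lambda^X$. Its temporal $\frac\alpha2$-H\"older constant is at most $\beta_kr_k^{-\alpha/2}\le\lambda^X\le\lambda^Y$.

\textbf{Step 3: The last pulse.} Write $\ell=\ell_{k_0}=\lambda^{-\vartheta}$. We have $\Gamma\ge p\vartheta$, because $Y\ge X>(p+\frac{\alpha p}2-q)\vartheta$ when $\vartheta>0$. For a small constant $c_*\le\frac12$, put
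$$
I=[T_{k_0},T_{k_0}+c_*\lambda^{-\Gamma}],\qquad b_1=\lambda^Y\operatorname{dist}(t,\mr\setminus I)^{\frac\alpha2}\quad\text{for }t\ge T_{k_0}.
$$
The pulses occupy non-overlapping time intervals and vanish at their endpoints, so \eqref{holder b} holds. Since $\lambda^{Y-\alpha\Gamma/2}=\lambda^\Gamma\ell^q$ and $b_0=\ell^{q-p}\le\lambda^\Gamma\ell^q$, we have $b\le2\lambda^\Gamma\ell^q$ on $I$. For $\varphi=\psi_{k_0}$ and $t',t''\in I$, the right-hand side of \eqref{persist} is therefore at most $c\,c_*^{1/q}$. Fixing $c_*$ small, we obtain for a.e.\ $t\in I$
$$
\frac12\le\int w(t)\psi_{k_0}\,dx\le c\,\ell\int_{B_1}|Dw(t)|\,dx.
$$
On the middle third of $I$ we have $b\ge c^{-1}\lambda^\Gamma\ell^q$. There Jensen's inequality gives $\int_{B_1}H_b(Dw)^{1+\varepsilon}\,dx\ge c^{-1}\lambda^{\Gamma(1+\varepsilon)}$, and \eqref{lower} follows.

\textbf{Step 4: The interval $[2,3]$.} With $b=b_0$, solve
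$$
w_t=\dv A_b(Dw)-\frac w{3-t}\qquad\text{on }[2,3).
$$
Then $\int_2^3\!\int H_b(Dw)\,dz\le\frac12$. The function $f=w/(3-t)$ has mean zero and satisfies $\|f(t)\|_r\le\|\psi_0\|_r$ for $1\le r\le\infty$. In particular, $w(t)\to0$ in $L^2$ as $t\to3$. Put $A_b(\Phi)=D\Delta^{-1}f$. By scaling, the kernel of $D\Delta^{-1}$ is bounded by $c(n)\operatorname{dist}(x,\mathcal L\mathbb Z^n)^{1-n}$. Splitting it at distance $1$ gives
$$
\|A_b(\Phi)\|_r\le c(\|f\|_r+\|f\|_1)\qquad\text{for }r>\frac n{n-1}.
$$
This applies to $r=p'(1+\delta)>2$ and completes the proof of \eqref{upper}.
\end{proof}

\section{\bf Proof of the main results}\label{section 6}
\subsection{\bf Proof of Theorem \ref{thm estimate}}
We use the notation of Subsection \ref{subsection 4.2}, extend $g$ by zero outside $Q_{2r}$, and put $\mathcal E=\fint_{Q_{2r}}[1+H(g)]\,dz$. Let $r\le r_1<r_2\le2r$ and $\Lambda\ge1$, and let $C_*=C_*(\data)\ge1$ be fixed below. For almost every $w\in Q_{r_1}$ with $H(w,g(w))>C_*\Lambda$, the number
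$$
m_w=\max\Big\{m\le m_1:\fint_{U_m(w)}H(g)\,dz\ge C_*\Lambda\Big\}
$$
is well defined and positive, by Lebesgue's differentiation theorem.

We have $m_w^{n+2}\lambda(w)^{-n}\le cr^{n+2}\mathcal E$ and $(\Lambda/(1+\|a\|_{L^\infty}))^{1/q}\le\lambda(w)\le\Lambda^{1/p}$. Since $\frac1{\mathfrak d}\le\min\{\frac2q,\frac{n+2}2-\frac np\}$, it follows that
$$
\Big(\frac{m_w}{\lambda(w)}\Big)^{n+2}+\Big(\frac{m_w}{\sqrt\Lambda}\Big)^{n+2}\le cr^{n+2}\mathcal E\Lambda^{-\frac1{\mathfrak d}}.
$$
Hence $U_{32C_1m_w}(w)\subset Q_{r_2}$ as soon as
\begin{equation}\label{large level}
\Lambda\ge c_3\Big(\frac r{r_2-r_1}\Big)^{(n+2)\mathfrak d}\mathcal E^{\mathfrak d},\qquad c_3=c_3(\data,\|a\|_{L^\infty})\ge1.
\end{equation}
We assume \eqref{large level} and divide the points $w$ into two classes.

\textbf{Case 1: $8C_1m_w\ge m_1$.} The average of $H(g)$ over $U_{m_1}(w)$ is at least $(8C_1)^{-n-2}C_*\Lambda$. For $C_*$ large, Lemma \ref{lem reverse}(i) thus gives
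$$
\iint_{U_{m_1}(w)}H(g)\,dz\le c\iint_{U_{2m_1}(w)\cap\{H(|F|)>\Lambda\}}H(|F|)\,dz.
$$
Apply the Vitali property to the cylinders $U_{m_1/(2C_1)}(w)$. We find centers $w_j$ such that the $U_{m_1}(w_j)$ cover this class and the $U_{2m_1}(w_j)$ have bounded overlap.

\textbf{Case 2: $8C_1m_w<m_1$.} The maximality of $m_w$ and Lemma \ref{lem reverse}(ii) give
$$
\iint_{U_{8C_1m_w}(w)}H(g)\,dz\le c\Lambda|U_{4m_w}(w)|\le c\iint_{U_{4m_w}(w)}\mathcal R_\Lambda\,dz.
$$
Here we apply the Vitali property to the cylinders $U_{4m_w}(w)$.

Summing over both coverings, we obtain
$$
\iint_{Q_{r_1}\cap\{H(g)>C_*\Lambda\}}H(g)\,dz\le c(\data)\iint_{Q_{r_2}}\mathcal R_\Lambda\,dz
$$
for all $\Lambda$ satisfying \eqref{large level}. We use Lemma \ref{lem fubini} with $\mathcal H=\mathcal K=\mathcal H_2=H(g)$, $\mathcal H_1=H(|F|)$, $\mathcal K_1=cH(|F|)$ and $\mathcal K_2=c_3\mathcal E^{\mathfrak d}$. Its hypothesis is trivial for the remaining levels. The result is
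$$
\fint_{Q_r}H(g)^{1+\varepsilon}\,dz\le c\,\mathcal E^{1+\mathfrak d\varepsilon}+c\fint_{Q_{2r}}H(|F|)^{1+\varepsilon}\,dz.
$$
Since $\mathfrak d\ge1$ and $1+\mathfrak d\varepsilon\le\mathfrak d(1+\varepsilon)$, H\"older's inequality yields \eqref{estimate}.\qed

\subsection{\bf Proof of Theorem \ref{thm exponent}(i)}
We first control the weight that appears in Lemma \ref{lem weighted}.

\begin{lemma}\label{lem energy}
Let $s<\infty$ and $q\le p+\alpha$, and assume \eqref{side}. If $\delta$ is small in terms of $n,p,q,s,\alpha$ and $H(|F|)\in L^{1+\delta}(\Omega_T)$, then
$$
H(g)(1+|u|)^\beta\in L^1_{\loc}(\Omega_T),\qquad\text{where }\beta=\frac{p\delta}\sigma.
$$
\end{lemma}
\begin{proof}
\textbf{Step 1.} We claim that $(u^2+H(|u|))|u|^{\beta_0}\in L^1_{\loc}$ for some $\beta_0=\beta_0(n,p,q,s,\alpha)>0$. Since $u\in L^{\bar s}_{\loc}$ and $\bar s>2$, only $a|u|^{q+\beta_0}$ needs attention.

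For large $N$, put $v=\min\{(|u|-N)_+,N\}$. At each time, $v\ne0$ on a set of measure at most $cN^{-s}$. Thus $v$ vanishes on half of every cube $\mathcal Q\subset\Omega$ of side $\rho=c'N^{-s/n}$, where $c'$ is a suitable constant. Writing $a\le\inf_{\mathcal Q}a+c\rho^\alpha$ and using the Poincar\'e inequality, we get
$$
\int_{\mathcal Q}av^q\,dx\le c\rho^q\int_{\mathcal Q}a|Du|^q\,dx+c\rho^\alpha\int_{\mathcal Q}v^q\,dx.
$$
Summing over a grid and integrating in time, we obtain for each compact $\mathcal C\subset\Omega_T$
$$
N^q\iint_{\mathcal C\cap\{|u|>2N\}}a\,dz\le cN^{-\frac{sq}n}+cN^{q-\bar s-\frac{\alpha s}n}.
$$
Both exponents are negative, so summation over dyadic $N$ proves the claim.

\textbf{Step 2.} As $\delta\to0$, we have $\sigma\to p/\bar s<p/2$ and $\beta\to0$. So we may assume that $\sigma<p/2$, $\beta\le\min\{1,\beta_0/3\}$ and $p\delta<n$. Fix $\zeta\in C_0^\infty(\Omega_T;[0,1])$, and put
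$$
u_N=1+\min\{|u|,N\},\qquad\mathrm I=\iint\zeta u_N^\beta H(|F|)\,dz.
$$
Let $S(0)=S'(0)=0$ and $S''(y)=(1+|y|)^\beta\min\{1,(2-|y|/N)_+\}$. Then $S(u)\le(1+|u|)^{2+\beta}$ and $|S'(u)||J|\le cH(g)+cH((1+|u|)^{1+\beta})$, and both majorants are locally integrable by Step 1. Hence Lemma \ref{lem chain} and \eqref{structure} give
\begin{equation}\label{moser}
\sup_t\int\zeta u_N^{2+\beta}\,dx+\iint_{\{|u|<N\}}\zeta u_N^\beta H(g)\,dz\le c(1+\mathrm I),
\end{equation}
with $c$ independent of $N$. It remains to bound $\mathrm I$. Put $s_\delta=p(1+\delta)/\sigma$, so that $\beta/s_\delta=\delta/(1+\delta)$. By H\"older's inequality,
\begin{equation}\label{holder I}
\mathrm I\le c\Big(\iint\zeta^{s_\delta/\beta}u_N^{s_\delta}\,dz\Big)^{\frac\delta{1+\delta}}.
\end{equation}
If $\sigma=p(1+\delta)/s$, then $s_\delta=s$ and we are done. Otherwise
$$
s_\delta=p+\beta+\frac{p\tilde s}n,\qquad\text{where }\tilde s=\begin{cases}s&\text{if }\sigma=\frac n{n+s},\\2+\beta&\text{if }\sigma=\frac{n-p\delta}{n+2}.\end{cases}
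$$
Apply \eqref{embedding} to $\zeta u_N^{1+\beta/p}$ with $\varsigma=p\tilde s/(p+\beta)\ge1$. By \eqref{moser} and Step 1,
$$
\iint\zeta^{\frac{ps_\delta}{p+\beta}}u_N^{s_\delta}\,dz\le c(1+\mathrm I)^{1+\frac pn}.
$$
Since $\frac p{p+\beta}\le\frac1\beta$, \eqref{holder I} gives $\mathrm I\le c(1+\mathrm I)^{(1+\frac pn)\frac\delta{1+\delta}}$. The exponent is less than one, so $\mathrm I$ is bounded independently of $N$. Now let $N\to\infty$ in \eqref{moser}.
\end{proof}

We turn to the theorem. There is nothing to prove if $\kappa=0$, so let $\kappa>0$ and let $\delta$ be small. Choose
$$
\theta=\min\Big\{\sigma,1-\frac{q-p}\alpha\Big\},\qquad P=\max\Big\{p,\frac{2(q+\alpha\theta)}{2+\alpha}\Big\}.
$$
Then \eqref{parameters} holds, and $P\le q$ because $\theta\le p/2$. We have $\theta=0$ exactly when $s=\infty$. Checking the first three lines in the definition of $\kappa$, we find
$$
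\kappa=\frac pP\cdot\frac\theta\sigma\le1,
$$
where $\theta/\sigma$ is read as $1$ if $s=\infty$.

We apply Lemma \ref{lem weighted} with $\varepsilon=\kappa\delta$ on a cylinder $Q_{2r}\Subset\Omega_T$. Since $K\le c(1+H)^{P/p}$ and $P\varepsilon/p\le\delta$, the term with $F$ is finite. The last term is finite if $u$ is bounded. If $s<\infty$, note that $\theta\le1-\frac{q-p}\alpha\le\frac pq$, so $\theta\le p/\bar q$. The weight is therefore at most $c(r)(1+|u|)^{P\varepsilon/\theta}$. As $P\varepsilon/\theta=p\delta/\sigma$, the last term is finite by Lemma \ref{lem energy}. Finally, $H\le1+K$, so $H(g)\in L^{1+\varepsilon}(Q_r)$.\qed

\subsection{\bf Proof of Theorem \ref{thm exponent}(ii)}\label{subsection 6.3}
Fix $\varepsilon>\kappa\delta$. For $\sigma'<\sigma$ close to $\sigma$, possibly negative, put
$$
X=q-p-\alpha(1-\sigma'),\qquad Y=q-p-\alpha\Big(\frac p2-\sigma'\Big)\ge X.
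$$
The exponent $\Gamma$ in Lemma \ref{lem block} then satisfies
\begin{equation}\label{Gamma}
p+\Gamma=\max\Big\{p,\frac{2(q(1+\vartheta)+\alpha\sigma')}{2+\alpha}\Big\}.
\end{equation}
In the first two cases of the definition of $\kappa$, take $\vartheta=0$. In the third case $X>0$, and we take $\vartheta$ slightly below $X/(p+\alpha-q)$. In these three cases $p+\Gamma$ can be made arbitrarily close to $p/\kappa$. In the fourth case $X>0$ and every $\vartheta>0$ is admissible, so $\Gamma$ can be made arbitrarily large. Thus we can always arrange that
\begin{equation}\label{gain}
(p+\Gamma)\varepsilon>p\delta+2\iota\qquad\text{for some }\iota>0.
\end{equation}

Put $\xi_0=\max\{0,s\sigma'\}$ if $s<\infty$, and $\xi_0=0$ if $s=\infty$. The inequality $\sigma'<\sigma$ implies
$$
\xi_0<n(1-\sigma'),\qquad0<p-2\sigma',\qquad\xi_0<p(1+\delta)<n(1-\sigma')+p-2\sigma'.
$$
After decreasing $\iota$, we can therefore choose
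$$
\xi_0<\xi<n(1-\sigma'),\qquad0<\xi'<p-2\sigma',\qquad\xi+\xi'=p(1+\delta)+\iota.
$$
Take $w,b,\Phi$ from Lemma \ref{lem block} with $\mathcal L=\lambda^{\xi/n}$. With $R=\lambda^{\sigma'-1}$ and $\tau=\lambda^{2\sigma'-p}$, define
$$
u=\lambda^{\sigma'}w\Big(\frac xR,\frac t\tau\Big),\qquad a=\lambda^{p-q}b\Big(\frac xR,\frac t\tau\Big),\qquad F=\lambda\Phi\Big(\frac xR,\frac t\tau\Big).
$$
These functions satisfy \eqref{model}, and $H(z,|Du|)=\lambda^pH_b(Dw)$, $H(z,|F|)=\lambda^pH_b(\Phi)$. They are periodic in $x$, with period $R\mathcal L\to0$ as $\lambda\to\infty$. We repeat them $\lfloor\lambda^{-\xi'}/\tau\rfloor\ge1$ times in $t$ and call the result a packet. Its duration is comparable to $\lambda^{-\xi'}$ and tends to $0$.

By \eqref{upper}, $\|u(t)\|_{L^s(B_1)}^s\le c\lambda^{s\sigma'-\xi}\to0$ if $s<\infty$. If $s=\infty$, then $\sigma'<0$ and $|u|\le c\lambda^{\sigma'}\to0$. Integrating over the duration of the packet and using \eqref{upper}, \eqref{lower} and \eqref{gain}, we obtain
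\begin{gather*}
\int\!\!\int_{B_1}\big[H(z,|Du|)+H(z,|F|)^{1+\delta}\big]\,dz\le c\lambda^{p(1+\delta)-\xi-\xi'}=c\lambda^{-\iota},\\
\int\!\!\int_{B_{1/2}}H(z,|Du|)^{1+\varepsilon}\,dz\ge c^{-1}\lambda^{p+(p+\Gamma)\varepsilon-\xi-\xi'}\ge c^{-1}\lambda^\iota.
\end{gather*}
The coefficient is the constant $\lambda^{p-q}b_0\le\lambda^{p-q}$ plus a non-negative part which vanishes at both ends of each repetition. By \eqref{holder b} and the choice of $X$ and $Y$, on each repetition this part has H\"older constants at most $1$ in space and $2$ in time.

Now let $\varepsilon_j\downarrow\kappa\delta$. For each $j\ge1$, take a packet for $\varepsilon=\varepsilon_j$ with $\lambda$ so large that the following holds. Its duration, the constant part of $a$, the norm $\sup_t\|u(t)\|_{L^s(B_1)}$ and the first integral above are at most $2^{-j-2}$, while the second integral is at least $j$. Let this packet start at time $1-2^{-j}$. Outside the packets put $u=0$ and $F=0$. Extend the constant parts of $a$ linearly across the gaps, by a constant before the first packet, and by zero for $t\ge1$. This extension is $1$-Lipschitz in $t$.

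The remaining parts of $a$ occupy non-overlapping time intervals and vanish at their endpoints. Hence $\|a\|_{L^\infty}+[a]_\alpha$ is bounded by an absolute constant. Each packet begins and ends with $u=0$, and the fluxes are integrable, so $u$ is a weak solution to \eqref{model} in $B_1\times(0,2)$. If $s<\infty$, then $u\in C([0,2];L^s(B_1))$, because each packet is bounded and continuous in $L^2$, and the norms of the packets tend to zero. Finally, $H(\cdot,|F|)\in L^{1+\delta}$, whereas $H(\cdot,|Du|)\notin L^{1+\varepsilon}(B_{1/2}\times(\frac14,\frac32))$ for every $\varepsilon>\kappa\delta$.\qed

\subsection{\bf Proof of Theorem \ref{thm gap}}
(i) Since $q>p$, condition \eqref{gap} implies $\bar s>2$. If $s<\infty$, it also gives $q\le p+\alpha(1-p/\bar s)<\bar s$, so \eqref{side} holds. Moreover, \eqref{gap} gives $q-p\le\alpha(\frac p2-\sigma)$, that is $\kappa=1$, for all small $\delta$. The claim follows from Theorem \ref{thm exponent}(i) with $\delta=\varepsilon$.

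(ii) Suppose that \eqref{gap} fails. For small $\delta$, we claim that $q-p>\alpha(\frac p2-\sigma_*)$ for each of the four numbers $\sigma_*$ in the definition of $\sigma$. For $\frac n{n+s}$ this is the failure of the first alternative, which also covers $\frac{n-p\delta}{n+2}$ when $\delta$ is small. For $\frac{p(1+\delta)}s$ it follows from the failure of the second alternative if $s<\infty$, and of the first if $s=\infty$. For $\frac p2$ it says that $q>p$. Hence
$$
\frac{2(q+\alpha\sigma)}{2+\alpha}>p.
$$
By \eqref{Gamma}, condition \eqref{gain} can then be met with $\varepsilon=\delta$ and $\vartheta=0$. We carry out the construction of Subsection \ref{subsection 6.3} with $\varepsilon_j=\delta$ and $\vartheta=0$ for all $j$. The resulting coefficient depends only on $t$, and $H(\cdot,|F|)\in L^{1+\delta}$ while $H(\cdot,|Du|)\notin L^{1+\delta}_{\loc}$.\qed

\end{document}
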